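\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\tOm}{\tilde\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{On the Complexity of Approximate Range Counting\\ and Range Summary Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate counting, heavy hitter and quantile queries for simplex ranges in a fixed dimension $d\ge2$. The input is a set of $n$ points, each with a value. A counting query estimates the number of points in the range up to an error of $\eps n$. A summary query estimates the frequencies or ranks of the values of the $k$ points in the range up to an error of $\eps k$. We give data structures whose trade-offs between space, query time and error improve the known ones by polynomial factors. We also prove matching lower bounds in an extension of the semigroup model that allows errors, sampling and rescaling. All bounds ignore polylogarithmic factors.

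With space $S$ between $\eps^{-2d/(d+1)}$ and $\eps^{-d}$, the optimal query time for counting is $\eps^{-2}/S^{2/d}$. For summaries, let $U=n/S^{1/d}$ be the cost of one exact counting query. We obtain query time $U+U^{d/(d+1)}\eps^{-2/(d+1)}+1/\eps$, which is optimal whenever the first term does not dominate. In particular, with near-linear space the query time $O(n^{1-1/d}+1/\eps)$ asked for by Afshani, Cheng, Basu Roy and Wei (ICALP 2023) is unattainable in this model. In the same model we settle their question on the trade-off for type-2 color counting and rule out output-sensitive heavy hitter summaries.

The lower bounds extend Chazelle's bound for exact simplex range searching to approximate answers. The proof is new and uses an inequality from compressed sensing.
\end{abstract}

\section{Introduction}

Range searching asks for a data structure on a set $P$ of $n$ points in $\R^d$ that answers questions about the points inside a query range $\gamma$. For exact counting in a simplex, the basic trade-off has been known since the early 1990s. With space $S$, a query takes time about
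\[
U=n/S^{1/d}
\]
\cite{Mat93}, and a structure that only adds up stored counts cannot do substantially better \cite{Cha89}.

Often one wants more than a count and will accept an error in return. Suppose that the points are weather stations and that an analyst draws a polygon on the map. She wants the percentiles of the readings inside it, or the most common readings, and she does not mind if ranks and frequencies are off by a small fraction $\eps$. The error is now a third resource, next to space and time. This paper determines how the three are related.

\subsection{Problem Definition, Previous Work, and Related Results}

Each point has a value from a totally ordered universe. When only equality matters, we call the values \emph{colors}. We write $k=|P\cap\gamma|$. Unless stated otherwise, $\gamma$ is a simplex.

\begin{problem}[Approximate quantile summary, AQS]
For each integer $0\le i\le 1/\eps$, return the value of a point whose rank in $P\cap\gamma$ is within $\max\{\eps k,1\}$ of $i\eps k$.
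\end{problem}

\begin{problem}[Approximate heavy hitter summary, AHHS]
Return $O(1/\eps)$ colors, including all that occur at least $\eps k$ times in $P\cap\gamma$, each with its frequency up to an error of $\eps k$.
\end{problem}

\begin{problem}[Approximate counting]
Return $k$ up to an error of $\eps n$.
\end{problem}

\para{Notation.}
The dimension $d\ge2$ is fixed, constants may depend on it, and $\eps\le1/2$. The symbols $\tO$, $\tOm$ and $\tilde\Theta$ hide powers of $\log n$.

\subsubsection{Previous Results}

We refer to \cite{Aga17} for a survey of exact range searching and to \cite{CZ23} for recent logarithmic improvements.

Wei and Yi \cite{WY11} gave optimal structures for summary queries on the line. Afshani, Cheng, Basu Roy and Wei \cite{ACBW23} obtained near-linear space and query time $O(\log n+1/\eps)$, up to powers of $\log(1/\eps)$, for halfspaces and dominance ranges in three dimensions. For simplices, mergeable summaries \cite{ACH12} give query time $\tO(n^{1-1/d}/\eps)$, and random sampling gives $\tO(n^{1-1/d}+\eps^{-2})$. A bound of $\tO(n^{2/3}+n^{1/6}\eps^{-3/2})$ for $d=3$, based on \cite{HY17}, is sketched in \cite{ACBW23}.

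The authors of \cite{ACBW23} ask whether near-linear space allows query time $O(n^{1-1/d}+1/\eps)$ for simplices. They also ask whether a halfspace AHHS can be found in time $O(\log n)$ plus the number of heavy hitters. They attribute the difficulty of higher dimensions to our limited understanding of data structures for geometric approximations.

\para{Approximate counting.}
The standard solution replaces $P$ by an $\eps$-approximation of size $\tO(\eps^{-2d/(d+1)})$ \cite{Mat99} and counts exactly in that set. With space $S$ its query time is $\tO(\eps^{-2d/(d+1)}/S^{1/d})$. At the other extreme, Matheny and Phillips \cite{MP21} answer halfspace queries in logarithmic time with space $O(\eps^{-d})$. We are not aware of a polynomial lower bound on the query time for this problem.

\para{Type-2 color counting.}
Here the query asks for the exact frequency of every color in the range. With $F$ colors in the input, linear space gives query time $O(n^{1-1/d}F^{1/d})$, or slightly less with bit packing \cite{ACBW23}. The space--time trade-off is left open there. For orthogonal ranges, Glazenburg and Staals \cite{GS26} prove a semigroup lower bound. Their argument uses the fact that an exact answer cannot involve a stored sum that mixes colors, which is false for approximate answers.

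\para{Other related problems.}
Another line of work, starting with \cite{AM00}, approximates the shape of the range. Its guarantees do not bound the error in the count.

\para{The model of computation.}
Our data structures work in the real RAM. They are built by randomized polynomial-time algorithms, and with high probability they answer all queries correctly.

Our lower bounds hold in the \emph{approximate semigroup model} of Section~\ref{sec:model}. A structure in this model, called a \emph{scheme}, stores nonnegative weighted counts and answers a query with nonnegative combinations of a few of them. Only the number of counts stored and the number read are charged. Our own data structures are schemes.

\subsection{Our Contributions}

Table~\ref{tab} compares the results with earlier work.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Simplex query} & \textbf{Space} & \textbf{Previous time} & \textbf{New time}\\
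\hline
AHHS, AQS & $n$ & $\min\{n^{1-\frac1d}/\eps,\ n^{1-\frac1d}+\eps^{-2}\}$ & $n^{1-\frac1d}+n^{\frac{d-1}{d+1}}\eps^{-\frac2{d+1}}$\\
\hline
Approximate counting & $S$ & $\eps^{-\frac{2d}{d+1}}/S^{\frac1d}$ & $\eps^{-2}/S^{\frac2d}$\\
\hline
Type-2 color counting & $S$ & $n^{1-\frac1d}F^{\frac1d}$ for $S=n$ & $F+n(F/S)^{\frac1d}$\\
\hline
\end{tabular}
\caption{Bounds for general $d$, without polylogarithmic factors. The new bounds are optimal for schemes, in the first row whenever the second term dominates.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:sum}
Let $n\le S\le n^d$ and $U=n/S^{1/d}$. There is a structure of size $\tO(S)$ that, given a simplex and any $\eps\ge1/n$, returns an AQS and an AHHS in time $\tO(T)$, where
\[
T=U+U^{\frac d{d+1}}\eps^{-\frac2{d+1}}+\frac1\eps .
\]
If $1/n\le\eps\le U^{-1/2}$, there is an input of $n$ points on which every scheme of size $S$, for either problem, has query cost $\tOm(T)$.
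\end{theorem}

For $\eps>U^{-1/2}$ we have $T=O(U)$, the known bound for merely testing whether the simplex is empty. Now take $S=\tO(n)$ and $1/\eps=n^{1-1/d}$. The question in \cite{ACBW23} proposes query time $n^{1-1/d}$, and Theorem~\ref{thm:sum} shows that the optimum for schemes is $\tilde\Theta(n^{1-2/(d^2+d)})$. In the plane this is $n^{2/3}$ in place of $\sqrt n$.

\begin{theorem}\label{thm:count}
Let $\eps^{-2d/(d+1)}\le S\le\eps^{-d}$. Approximate counting can be solved with space $\tO(S)$ and query time $\tO(\eps^{-2}/S^{2/d})$. There is an input of at most $\eps^{-2}$ points on which every scheme of size $S$ has query cost $\Omega\bigl(\eps^{-2}/(S^{2/d}\log^4\frac1\eps)\bigr)$.
\end{theorem}

Thus extra space lowers the query time at the rate $S^{-2/d}$, where the standard solution achieves $S^{-1/d}$.

\begin{theorem}\label{thm:type2}
Let $n\le S\le n^d$ and $1\le F\le n$. With space $\tO(S)$, a type-2 color counting query whose range contains at most $F$ colors takes time $\tO(F+UF^{1/d})$. Every scheme of size $S$ has worst-case cost $\tOm(F+UF^{1/d})$ for such queries.
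\end{theorem}

\begin{theorem}\label{thm:half}
Consider schemes of size $\tO(n)$ for halfspace ranges.
\begin{enumerate}
\item[(a)] In $\R^5$, AHHS and AQS queries have worst-case cost $\tOm(n^{1/3}\eps^{-2/3})$ for $1/n\le\eps\le n^{-1/4}$.
\item[(b)] In $\R^2$, for some $\eps=\tilde\Theta(n^{-7/8})$, AHHS queries have worst-case cost $\tOm(n^{1/4})$ even if there is only one color.
\end{enumerate}
\end{theorem}

Part (b) rules out output-sensitive schemes. We do not claim that the exponents in Theorem~\ref{thm:half} are tight. Like Chazelle's bound, our lower bounds do not apply to unrestricted RAM algorithms. Section~\ref{sec:sub} shows how much subtraction they tolerate.

\para{Ideas and their sources.}
With space $S$, stored counts can account for all but about $U$ points near the boundary of the range. Sampling $Q$ of these points leaves an error of about $U/\sqrt Q$, and setting this equal to $\eps n$ gives Theorem~\ref{thm:count}. We implement this by truncating the multi-level structure of Matou\v sek \cite{Mat93} and keeping one random point per leaf. The latter is the classical jittered sampling \cite{BC87}, which was combined with partition trees in \cite{MP18}. For summaries, we compute a few exact quantiles with a tree on the values, as in range selection \cite{BGJS11}, and sample between them.

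The main work is in the lower bound. As in \cite{Cha89}, the points are random and the queries are thin slabs. Chazelle's proof needs every stored set used by a query to lie inside the slab, which fails once errors are allowed. We instead correlate the answer with a function that oscillates across the slab. Related test functions appear in ridgelet analysis \cite{Can99} and in discrepancy theory \cite{CMS95}. Our functions are nearly orthogonal in the continuum. On the point set this cannot hold for all of them at once, since they may outnumber the points. An inequality of Rudelson and Vershynin \cite{RV06} shows that it still holds for every small subfamily, and this limits how many queries one stored count can help.

\section{Preliminaries}

\subsection{Partition Trees and Cuttings}

For the data structures we assume, by symbolic perturbation, that the points are in general position and that no facet hyperplane of a query is vertical or contains an input point.

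\begin{lemma}[Chan {\cite[Theorem 3.1 and the proof of Theorem 3.2]{Chan12}}]\label{lem:pt}
For some constant $\alpha>1$, every set $P$ of $n$ points has a tree of constant degree with the following properties. Each node has a simplex and a subset of $P$ inside it. The root has all of $P$, and the subsets of the children partition that of their parent. For $0\le i\le\log_\alpha n$, depth $i$ has $O(\alpha^i)$ nodes with $O(n/\alpha^i)$ points each, and any hyperplane crosses $O(\alpha^{i(1-1/d)}+\log^{O(1)}n)$ of their simplices.
\end{lemma}

\begin{lemma}[Chazelle \cite{Cha93}]\label{lem:cut}
For some constant $\beta>1$, any $m$ hyperplanes admit subdivisions $\Xi_0=\{\R^d\},\Xi_1,\dots,\Xi_{\lceil\log_\beta m\rceil}$ of $\R^d$ into possibly unbounded simplices with the following properties. $\Xi_i$ has $O(\beta^{id})$ cells, each crossed by at most $m/\beta^i$ hyperplanes. Each cell of $\Xi_{i-1}$ is a union of $O(1)$ cells of $\Xi_i$, called its children.
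\end{lemma}

\subsection{The Approximate Semigroup Model}\label{sec:model}

In the semigroup model, a structure may depend on the positions of the points but must work for all weights. We keep this convention. Each point has a multiplicity $\mu(p)\in\{1,2\}$, and counts, frequencies and ranks refer to the resulting multiset. We write $\mu(Y)=\sum_{p\in Y}\mu(p)$.

A query must estimate $\mu(Y)$ for certain \emph{target sets} $Y$:
\begin{itemize}
\item for counting, the set $P\cap\gamma$;
\item for AHHS and type-2 counting, the points of $P\cap\gamma$ of each color;
\item for AQS, the points of $P\cap\gamma$ with value at most $v$, for each $v$.
\end{itemize}
The permitted error is $\eps n$ for counting, $\eps\mu(P\cap\gamma)$ for summaries, and zero for type-2 counting. Up to a constant factor in $\eps$, and given the size of the range, these estimates carry the same information as the summaries.

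\begin{definition}
A \emph{scheme} of size $S$ and query cost $Q\ge1$ has $S$ \emph{generators} $g_1,\dots,g_S\in\R_{\ge0}^P$ and stores the numbers $\ip{g_i}{\mu}$. For each query $\gamma$ it selects a set $I_\gamma$ of at most $Q$ indices. It estimates each target set by an expression
\[
\lambda_0+\sum_{i\in I_\gamma}\lambda_i\ip{g_i}{\mu},\qquad \lambda_0\in\R,\quad\lambda_i\ge0 .
\]
The generators, index sets and coefficients may depend on the points, their values, $\eps$ and random bits, but not on $\mu$. For every $\mu$ and $\gamma$, with probability at least $99/100$ all estimates must be within the permitted error.
\end{definition}

A generator may mix colors and may involve points outside the query. It is paid for once per query, however many estimates use it. A sampled point is a generator with a large coefficient.

For a target set with indicator vector $\chi\in\{0,1\}^P$, write $\tilde\chi=\sum_{i\in I_\gamma}\lambda_ig_i$. Vector norms are Euclidean.

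\begin{lemma}\label{lem:l2}
Let $\Gamma$ be a finite family of queries whose permitted error is always at most $\Delta$. The random bits of a scheme can be fixed so that at least $3/4$ of the queries in $\Gamma$ are \emph{good}, meaning that $\|\tilde\chi-\chi\|\le6\Delta$ for all their target sets.
\end{lemma}

\begin{proof}
Choose $\gamma$ and $\mu$ uniformly, and fix the random bits so that the failure probability is at most $1/100$. At least $3/4$ of the queries then fail with probability at most $1/25$ over $\mu$.

Take a target set of such a query, put $z=\tilde\chi-\chi$, and let $Z=\ip{z}{\mu-\mu'}$ for an independent copy $\mu'$ of $\mu$. Then $|Z|\le2\Delta$ with probability at least $23/25$. Also $\E Z^2=\|z\|^2/2$ and $\E Z^4\le3(\E Z^2)^2$. By the Paley--Zygmund inequality, $Z^2\ge\|z\|^2/8$ with probability at least $3/16>2/25$. The two events intersect, so $\|z\|^2\le32\Delta^2$.
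\end{proof}

\subsection{Random Matrices on Sparse Vectors}

For a symmetric matrix $A$, let $\|A\|_{(s)}$ be the maximum of $|z^{\mathsf T}Az|$ over unit vectors $z$ with at most $s$ nonzero entries.

\begin{lemma}[Rudelson and Vershynin {\cite[Lemma 3.5]{RV06}}]\label{lem:rv}
Let $v_1,\dots,v_m\in\R^N$ have entries bounded in absolute value by a constant. Let $2\le s\le m$, and let $\sigma_1,\dots,\sigma_m$ be independent uniform signs. Then
\[
\E\Bigl\|\sum_j\sigma_jv_jv_j^{\mathsf T}\Bigr\|_{(s)}
=O\bigl(\sqrt s\,\log^2(m+N)\bigr)\cdot\Bigl\|\sum_jv_jv_j^{\mathsf T}\Bigr\|_{(s)}^{1/2}.
\]
\end{lemma}

The original statement assumes $m\le N$, which we can arrange by appending zero coordinates.

\section{Approximate Counting Queries}

We describe our structures for points with multiplicities, so that they are visibly schemes. The ordinary problems are the case $\mu\equiv1$.

\subsection{Base Solution}

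The base solution covers a range by stored sets, and only small sets may stick out of the range.

\begin{lemma}\label{lem:base}
Let $t,u\ge1$ and $tu\le n$. There is a family of \emph{canonical sets} $Y\subseteq P$ with
\[
\sum_Y\Bigl(1+\frac{|Y|}u\Bigr)=\tO\Bigl(t\Bigl(\frac n{tu}\Bigr)^d\Bigr),
\]
and a search structure whose size obeys the same bound. Given a simplex $\gamma$, it finds in time $\tO(t^{1-1/d})$ disjoint canonical sets that cover $P\cap\gamma$. Each is labeled \emph{full} and lies in $\gamma$, or is labeled \emph{small} and has at most $u$ points. The output and the set $P\cap\gamma$ together take only $n^{O(1)}$ values.
\end{lemma}

\begin{proof}
We first define a structure $D_j(X)$ for a set $X\subseteq P$ and queries that are intersections of $j$ halfspaces. If $j=0$, it returns $X$ as a full set. Otherwise, if $|X|\le u$, it returns $X$ as a small set.

In the remaining case, apply Lemma~\ref{lem:cut} to the hyperplanes dual to $X$, down to depth $h=\lceil\log_\beta(|X|/u)\rceil$. For each cell of depth $i\ge1$, take the points whose duals cross its parent but not the cell itself. Split them into two sets, according to whether the dual passes above or below the cell, and build $D_{j-1}$ on each. For each cell of depth $h$, the points whose duals cross it form a small canonical set.

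A query follows the cells that contain the point dual to its first bounding hyperplane. At each cell, one of the two sets is inside the first halfspace and the other is outside. We query the former with the other $j-1$ halfspaces. At the last cell we also output the small set. This takes time $O(\log^jn)$ and yields disjoint sets that cover the points of $X$ in the range.

We claim that $\sum_Y(1+|Y|/u)=O((1+|X|/u)^d\log^jn)$ for $D_j(X)$. Empty sets are included in the sum, so that it also bounds the size of the structure. The claim is clear in the two base cases. Otherwise $\beta^{i-1}\le|X|/u$ for all $i\le h$, and by induction depth $i$ contributes
\[
O(\beta^{id})\cdot O\Bigl(\Bigl(1+\frac{|X|}{\beta^{i-1}u}\Bigr)^d\log^{j-1}n\Bigr)=O\bigl((|X|/u)^d\log^{j-1}n\bigr).
\]
The small sets contribute $O(\beta^{hd})=O((|X|/u)^d)$. Summing over the depths proves the claim.

Now cut the tree of Lemma~\ref{lem:pt} at depth $\lfloor\log_\alpha t\rfloor$. The subset at each node is a canonical set, and each of the $O(t)$ leaves stores $D_{d+1}$ on its $O(n/t)$ points. The nodes contribute $O(t+(n/u)\log n)$ to the sum and the leaf structures contribute $\tO(t(n/tu)^d)$. Both are within the stated bound.

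A query descends through the $\tO(t^{1-1/d})$ nodes crossed by its facet hyperplanes. An uncrossed child is output as full or discarded, and a crossed leaf is handled by $D_{d+1}$. Finally, the output and $P\cap\gamma$ are determined by the signs of $n^{O(1)}$ linear functions of the $O(1)$ coefficients of these hyperplanes. Hence they take $n^{O(1)}$ values.
\end{proof}

Take $u=1$ and $t=\lceil(n^d/S)^{1/(d-1)}\rceil$, and store every canonical set explicitly with its count. Small sets have at most one point, which we test directly. This recovers the exact trade-off of \cite{Mat93}.

\begin{corollary}\label{cor:exact}
For any $S\ge n$, space $\tO(S)$ suffices to compute $|P\cap\gamma|$ and $\mu(P\cap\gamma)$, as sums of stored counts, in time $\tO(1+n/S^{1/d})$. The points can be reported in $O(k)$ additional time.
\end{corollary}

\subsection{Solving Approximate Counting Queries}

We now prove the upper bound of Theorem~\ref{thm:count}.

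\para{The data structure.}
Define $\tau$ by $\tau^{1-1/d}=\eps^{-2}/S^{2/d}$. The assumptions on $S$ say exactly that $1\le\tau\le S$. Let $r=(S/\tau)^{1/d}$, and let $\Lambda\ge1$ be a polylogarithmic factor fixed below. Apply Lemma~\ref{lem:base} with
\[
t=\min\{n,\lceil\tau\rceil\},\qquad u=\max\{1,\ n/(tr\Lambda)\}.
\]
For each nonempty canonical set $Y$, store only $|Y|$, $\mu(Y)$ and one uniformly random point $p_Y\in Y$. The random points are independent.

\para{The query algorithm.}
Add up $\mu(Y)$ over the full sets, and add $|Y|\mu(p_Y)$ for each small set with $p_Y\in\gamma$.

\para{Space usage and query time.}
The space is $\tO(t(r\Lambda)^d)=\tO(S)$. The time is $\tO(t^{1-1/d})=\tO(\eps^{-2}/S^{2/d})$.

\para{Correctness.}
If $u=1$, the answer is exact. Otherwise $t=\lceil\tau\rceil$ and $u\le n/(\tau^{1-1/d}S^{1/d}\Lambda)$. The answer is unbiased, and its random part is a sum of $\tO(\tau^{1-1/d})$ independent terms in $[0,2u]$. Apply Hoeffding's inequality and a union bound over the $n^{O(1)}$ possibilities in Lemma~\ref{lem:base}. With high probability, every query has error
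\[
u\cdot\tO\bigl(\sqrt{\tau^{1-1/d}}\bigr)=\frac1\Lambda\,\tO\Bigl(\frac n{S^{1/d}\sqrt{\tau^{1-1/d}}}\Bigr)=\frac{\tO(\eps n)}\Lambda .
\]
The hidden factor does not depend on $\Lambda$, so we can choose $\Lambda$ to make the error at most $\eps n$.

\section{Approximate Heavy Hitter and Quantile Summary Queries}

This section proves the upper bounds of Theorems~\ref{thm:sum} and~\ref{thm:type2}. We cut the values in the range into blocks whose counts we compute exactly. A sample then only has to be accurate within one block.

\subsection{The Data Structure and the Query Algorithm}

Sort $P$ by value, breaking ties arbitrarily. An \emph{interval} is a set of consecutive points in this order. Every target set has the form $J\cap\gamma$ for an interval $J$.

Build a balanced binary tree on this order. A node with $n_v$ points stores the structure of Corollary~\ref{cor:exact} with space parameter $Sn_v/n$. Counting at this node takes time $\tO(1+U(n_v/n)^{1-1/d})$. Therefore counting at $O(F)$ nodes of each depth takes total time
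\begin{equation}\label{eq:tree}
\sum_{i=0}^{\lceil\log n\rceil}\min\{2^i,O(F)\}\cdot\tO\bigl(1+U2^{-i(1-1/d)}\bigr)=\tO(F+UF^{1/d}).
\end{equation}

For each rate $\rho=2^{-i}$ with $0\le i\le\lceil\log n\rceil$, draw a sample $R_\rho$ that contains each point independently with probability $\rho$. Store it for reporting by Corollary~\ref{cor:exact}, with space parameter $S$. There are $n^{O(1)}$ sets of the form $Y=J\cap\gamma$. By Bernstein's inequality, with high probability all of them satisfy, for all rates,
\begin{equation}\label{eq:bern}
\Bigl|\frac{\mu(R_\rho\cap Y)}\rho-\mu(Y)\Bigr|=O\Bigl(\sqrt{\frac{|Y|\log n}\rho}+\frac{\log n}\rho\Bigr).
\end{equation}

\para{The query algorithm.}
Given $\gamma$ and $\eps$, compute $k=|P\cap\gamma|$ and stop if it is zero. Set
\[
F^*=(\eps^2U)^{-d/(d+1)},\qquad F=\lceil\min\{F^*,1/\eps\}\rceil .
\]
\begin{enumerate}
\item Starting at the root, expand every internal node that has more than $k/F$ points in $\gamma$. Call the nodes that are reached but not expanded \emph{blocks}. They partition $P$ into intervals, and we know their exact counts in $\gamma$.
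\item Let $\rho$ be the smallest rate that is at least $\min\{1,C\log n/(\eps^2kF)\}$, for a large constant $C$. Report $R_\rho\cap\gamma$ and sort it. If $\rho=1$, we have all of $P\cap\gamma$ and answer exactly.
\item To estimate $\mu(J\cap\gamma)$, add the counts of the blocks contained in $J$. For each of the at most two blocks $B$ that $J$ meets only partly, add $\mu(R_\rho\cap B\cap J\cap\gamma)/\rho$. With prefix sums, an estimate takes $O(\log n)$ time.
\item For the AHHS, return the colors of $R_\rho\cap\gamma$ whose estimated frequency is at least $\eps k/2$. For the AQS, return for each required rank the point of $R_\rho\cap\gamma$ whose estimated rank is closest to it.
\end{enumerate}

\subsection{Analysis}

\para{Space usage.}
Each depth of the tree and each sample uses space $\tO(S)$.

\para{Query time.}
At most $F$ nodes of each depth are expanded, so \eqref{eq:tree} bounds the time for step 1. By \eqref{eq:bern}, step 2 reports $O(\rho k+\log n)=\tO(\eps^{-2}/F)$ points. As $F\le2/\eps$, the total time is
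\[
\tO\bigl(UF^{1/d}+\eps^{-2}/F+1/\eps\bigr).
\]
This is $\tO(T)$, because
\begin{equation}\label{eq:balance}
U(F^*)^{1/d}=\eps^{-2}/F^*=U^{d/(d+1)}\eps^{-2/(d+1)} .
\end{equation}

\para{Correctness.}
Assume $\rho<1$. Then $(\log n)/\rho\le\eps^2kF/C\le2\eps k/C$, and in particular $\eps k\ge4$. A block that is met only partly is not a leaf, so it has at most $k/F$ points in $\gamma$. By \eqref{eq:bern} it causes an error of $O(\eps k/\sqrt C)$. Thus every estimate in step 3 is within $\eps k/8$.

Inequality \eqref{eq:bern} also shows that a set $J\cap\gamma$ with no sample point has total multiplicity $O((\log n)/\rho)\le\eps k/8$. So every heavy hitter is sampled and returned. Every returned color has frequency at least $3\eps k/8$, so there are $O(1/\eps)$ of them. Likewise, each required rank is within $\eps k/8+2$ of the rank of a sample point. The point we return is therefore off by at most $3\eps k/8+2\le\eps k$.

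The blocks and the rate do not depend on $\mu$, and the estimates are nonnegative combinations of the counts and sample points read. Hence the structure is a scheme.

\para{Type-2 color counting.}
Expand every node that has a point in $\gamma$ and whose interval has more than one color. Such a node contains an endpoint of the interval of a color present in $\gamma$. If at most $F$ colors are present, at most $2F$ nodes of each depth are expanded. Each unexpanded node with a nonzero count has one color, so adding these counts by color gives the answer. The time is given by \eqref{eq:tree}.

\section{Lower Bounds}

\subsection{The Hard Instance}

Let $r\ge1$ be an integer, and write points as $(x,y)\in\R^{d-1}\times\R$. Let $\Gamma$ consist of the $N=r^d$ slabs
\[
\gamma_{a,b}=\{(x,y):0\le y-a\cdot x-b<1\},\qquad a\in\{0,\dots,r-1\}^{d-1},\quad b\in\{0,\dots,r-1\}.
\]
Each has volume $1$ inside the box $[0,1]^{d-1}\times[0,2dr]$. Let $\varphi:\R\to\R$ equal $(-1)^i\binom di$ on $[i,i+1)$ for $i=0,\dots,d$, and zero elsewhere. The \emph{test function} of $\gamma=\gamma_{a,b}$ is
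\[
\psi_\gamma(x,y)=\varphi(y-a\cdot x-b).
\]
It equals $1$ on $\gamma$ and alternates in sign on the next $d$ parallel slabs.

\begin{lemma}\label{lem:bessel}
For every $z\in\R^\Gamma$,
\[
\int_{[0,1]^{d-1}\times\R}\Bigl(\sum_\gamma z_\gamma\psi_\gamma\Bigr)^2=O(\|z\|^2).
\]
\end{lemma}

\begin{proof}
Let $f=\sum_\gamma z_\gamma\psi_\gamma$. Its Fourier transform in $y$ is
\[
\hat f(x,\xi)=\hat\varphi(\xi)\sum_aZ_a(\xi)e^{-2\pi\mathrm i\xi\,a\cdot x},\qquad Z_a(\xi)=\sum_bz_{a,b}e^{-2\pi\mathrm i\xi b}.
\]
Fix $\xi\ne0$. The functions $x\mapsto e^{-2\pi\mathrm i\xi\,a\cdot x}$ are orthogonal on the cube $[0,\lceil|\xi|\rceil/|\xi|]^{d-1}$, which contains the unit cube. Therefore
\[
\int_{[0,1]^{d-1}}|\hat f(x,\xi)|^2\,dx\le|\hat\varphi(\xi)|^2\Bigl(1+\frac1{|\xi|}\Bigr)^{d-1}\sum_a|Z_a(\xi)|^2 .
\]
We have $\hat\varphi(\xi)=(1-e^{-2\pi\mathrm i\xi})^{d+1}/(2\pi\mathrm i\xi)$, so $|\hat\varphi(\xi)|=O(\min\{|\xi|^d,1/|\xi|\})$. The factor in front of the sum is thus $O(1/(1+\xi^2))$. The sum has period $1$, and its integral over a period is $\|z\|^2$. Integrating over $\xi$ and applying Plancherel's theorem completes the proof.
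\end{proof}

Next we pass to a finite point set, on which we view each $\psi_\gamma$ as a vector.

\begin{lemma}\label{lem:points}
There are constants $C_0,C_1$ with the following property. Let $c$ be a positive integer with $c\ge C_0\log^4(2cr)$, and let $s=\lfloor c/\log^4(2cr)\rfloor$. There is a set $X$ of $m=2dcr$ points, none on the boundary of a slab, such that
\begin{enumerate}
\item[(i)] every slab of $\Gamma$ contains between $c/2$ and $2c$ points of $X$;
\item[(ii)] for every $g\in\R^X$ and every $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\le s$, we have $\sum_{\gamma\in\Gamma'}\ip g{\psi_\gamma}^2\le C_1c\|g\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $m$ points independently and uniformly in the box. A slab contains $c$ points in expectation. By Chernoff's bound, (i) fails with probability at most $2r^de^{-c/8}$, which is at most $1/4$ for large $C_0$.

For $p\in X$ let $v_p=(\psi_\gamma(p))_{\gamma\in\Gamma}$. Its entries are at most $2^d$ in absolute value. The matrix $G=\sum_pv_pv_p^{\mathsf T}$ is the Gram matrix of the vectors $\psi_\gamma$. The box has volume $m/c$, so Lemma~\ref{lem:bessel} gives $\|\E G\|_{(s)}=O(c)$. Put $H=\E\|G\|_{(s)}$. By symmetrization, Lemma~\ref{lem:rv} and Jensen's inequality,
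\[
H\le O(c)+2\,\E\Bigl\|\sum_p\sigma_pv_pv_p^{\mathsf T}\Bigr\|_{(s)}\le O(c)+O\bigl(\sqrt s\log^2(2cr)\bigr)\sqrt H=O\bigl(c+\sqrt{cH}\bigr).
\]
Hence $H=O(c)$, and for a suitable $C_1$ we have $\|G\|_{(s)}\le C_1c$ with probability at least $1/2$. In that case the matrix with rows $\psi_\gamma$, $\gamma\in\Gamma'$, has squared operator norm at most $C_1c$. This is (ii).
\end{proof}

The hard input $P$ consists of $F$ copies of $X$, where the points of copy $j$ have value $j$. On $P$ each slab can be replaced by a simplex. Indeed, with $y'=y-a\cdot x-b$ and $L$ large, the simplex
\[
y'\ge0,\qquad x_1,\dots,x_{d-1}\ge-L,\qquad y'+(x_1+\dots+x_{d-1})/L\le1
\]
contains the same input points as $\gamma_{a,b}$. A small perturbation separates the copies without changing any range.

\subsection{The Main Inequality}

\begin{lemma}\label{lem:main}
There is a constant $\eta>0$ with the following property. Let $F,r,c$ be positive integers with $c\ge C_0\log^4(2cr)$. Consider a scheme of size $S$ and query cost $Q$ on the $2dFcr$ points of $P$. Suppose that it estimates all frequencies, or all ranks, with error at most $\eta\sqrt c$ on the queries in $\Gamma$. Then
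\[
\frac S{r^d}+\frac{Q\log^4(2cr)}c=\Omega\Bigl(\frac F{\log(F+1)}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix the random bits by Lemma~\ref{lem:l2}, and discard zero generators. For a vector $g\in\R^P$, let $g^j\in\R^X$ be its restriction to copy $j$. Define
\[
M_j(g)=\sum_{l\ge j}\|g^l\|^2+\frac{\|g\|^2}F,\qquad
h(i,j,\gamma)=\frac{\ip{g_i^j}{\psi_\gamma}^2}{M_j(g_i)} .
\]
We think of $h(i,j,\gamma)$ as the help that generator $i$ gives to the $j$-th estimate of query $\gamma$. We bound the total help in two ways.

\para{Each estimate needs much help.}
Fix a good query $\gamma$ and a value $j$, and let $\chi$ be the indicator of the $j$-th target set. For both frequencies and ranks, $\chi^j$ is the indicator of $X\cap\gamma$, $\chi^l=0$ for $l>j$, and $\|\chi\|^2\le2cF$.

Property (ii) with $g=\psi_\gamma$ gives $\|\psi_\gamma\|^2\le C_1c$. Choose $\eta$ with $6\eta\le\min\{1,1/(4\sqrt{C_1})\}$. Since $\|\tilde\chi-\chi\|\le6\eta\sqrt c$,
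\begin{equation}\label{eq:corr}
\sum_{i\in I_\gamma}\lambda_i\ip{g_i^j}{\psi_\gamma}=\ip{\tilde\chi^j}{\psi_\gamma}\ge|X\cap\gamma|-6\eta\sqrt c\,\|\psi_\gamma\|\ge\frac c4 .
\end{equation}
The numbers $\lambda_ig_i(p)$ are nonnegative, so $\sum_i(\lambda_ig_i(p))^2\le\tilde\chi(p)^2$ at every point $p$. Using $\|\tilde\chi-\chi\|\le\sqrt c$, we get
\begin{equation}\label{eq:energy}
\sum_{i\in I_\gamma}\lambda_i^2M_j(g_i)\le M_j(\tilde\chi)\le(\sqrt{2c}+\sqrt c)^2+\frac{(\sqrt{2cF}+\sqrt c)^2}F\le12c .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:corr} and \eqref{eq:energy} give $\sum_{i\in I_\gamma}h(i,j,\gamma)\ge c/192$. Summing over $j$ and the good queries,
\begin{equation}\label{eq:need}
\sum_{\gamma\in\Gamma}\ \sum_{i\in I_\gamma}\ \sum_{j=1}^Fh(i,j,\gamma)\ge\frac{NFc}{256}.
\end{equation}

\para{Each generator gives little help.}
Let $w_{ij}=\|g_i^j\|^2/M_j(g_i)$. Then
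\[
w_{ij}=1-\frac{M_{j+1}(g_i)}{M_j(g_i)}\le\ln\frac{M_j(g_i)}{M_{j+1}(g_i)},
\qquad\text{so}\qquad
\sum_{j=1}^Fw_{ij}\le\ln\frac{M_1(g_i)}{M_{F+1}(g_i)}=\ln(F+1).
\]
Let $\Gamma_{ij}$ consist of the $\min\{s,N\}$ queries with the largest $h(i,j,\gamma)$. By (ii), these values add up to at most $C_1cw_{ij}$. Consequently every other query has $h(i,j,\gamma)\le C_1cw_{ij}/s$.

In \eqref{eq:need}, the terms with $\gamma\in\Gamma_{ij}$ therefore contribute at most $C_1c\ln(F+1)$ for each of the $S$ generators. The other terms contribute at most $C_1c\ln(F+1)/s$ for each of the at most $NQ$ pairs $(\gamma,i)$ with $i\in I_\gamma$. Thus
\[
\frac{NFc}{256}\le C_1c\ln(F+1)\Bigl(S+\frac{NQ}s\Bigr).
\]
Dividing by $Nc\ln(F+1)$ proves the lemma.
\end{proof}

\subsection{Putting It Together}

An input with fewer than $n$ points can be padded with points outside all the queries used. We fix their multiplicities to $1$ and absorb their contribution into $\lambda_0$.

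\para{Approximate counting.}
Take $F=1$ and $r=\lceil(CS)^{1/d}\rceil$, with $C$ so large that $S/r^d$ is at most half the right side of Lemma~\ref{lem:main}. Let $c=\lfloor(\eta/(2d\eps r))^2\rfloor$. The input has $n=2dcr\le\eps^{-2}$ points, and $\eps n\le\eta\sqrt c$. If $c\ge C_0\log^4(\eps^{-2})$, the lemma gives
\[
Q=\Omega\Bigl(\frac c{\log^4(1/\eps)}\Bigr)=\Omega\Bigl(\frac{\eps^{-2}}{S^{2/d}\log^4(1/\eps)}\Bigr).
\]
Otherwise the claimed bound follows from $Q\ge1$. This completes the proof of Theorem~\ref{thm:count}.

\para{Summaries and type-2 counting.}
We treat type-2 counting as the case $\eps=0$. We show that for $S\ge n$ and every integer $1\le F\le\min\{n,1/\eps\}$, some input forces
\begin{equation}\label{eq:lb}
Q=\tOm\Bigl(F+\min\Bigl\{UF^{1/d},\frac{\eps^{-2}}F\Bigr\}\Bigr).
\end{equation}

For the first term, place $F'=\lfloor F/96\rfloor$ points with distinct values in one query. The permitted error is at most $2\eps F'\le1/48$, so Lemma~\ref{lem:l2} gives $\|\tilde\chi-\chi\|\le1/8$ for each target set. Each standard basis vector of $\R^{F'}$ is a target indicator or a difference of two. It is therefore within $1/4$ of the span of the generators read. The orthogonal projection onto this span has trace at least $15F'/16$. Together with $Q\ge1$, this gives $Q=\Omega(F)$.

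For the second term, take a large constant $C$ and set
\[
r=\Bigl\lceil\Bigl(\frac{CS\log n}F\Bigr)^{1/d}\Bigr\rceil,\qquad
c^*=\min\Bigl\{\frac n{2dFr},\Bigl(\frac\eta{4\eps F}\Bigr)^2\Bigr\},\qquad c=\lfloor c^*\rfloor .
\]
Since $F\le S$, we have $Fc^*=\tOm(\min\{UF^{1/d},\eps^{-2}/F\})$. If $c<C_0\log^4n$, the bound $Q=\Omega(F)$ already gives $Q=\tOm(Fc^*)$. Otherwise Lemma~\ref{lem:main} applies: the input has at most $n$ points, and the permitted error is at most $4\eps cF\le\eta\sqrt c$. By the choice of $r$, the term $S/r^d$ is at most half the right side of the lemma. Hence $Q=\Omega(Fc/\log^5n)$, and \eqref{eq:lb} follows.

With $\eps=0$, \eqref{eq:lb} completes the proof of Theorem~\ref{thm:type2}.

For Theorem~\ref{thm:sum}, the assumption $\eps\le U^{-1/2}$ means $F^*\ge1$. By \eqref{eq:balance}, $T=O(\eps^{-2}/F^*+1/\eps)$. Take $F=\lfloor\min\{F^*,1/\eps\}\rfloor$. If $F^*\le1/\eps$, the minimum in \eqref{eq:lb} is $\Omega(\eps^{-2}/F^*)=\Omega(T)$. Otherwise $F=\Omega(1/\eps)=\Omega(T)$. This completes the proof of Theorem~\ref{thm:sum}.

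\para{Halfspaces.}
On the input points, a planar slab is described by $(y-ax-b)(y-ax-b-1)\le0$. This inequality is linear in $(x,y,x^2,xy,y^2)$. Lifting the planar instances to $\R^5$ proves Theorem~\ref{thm:half}(a). Part (b) needs another argument, which is given in Appendix~\ref{sec:halfplane}.

\subsection{Schemes That Subtract}\label{sec:sub}

Nonnegativity was used only in \eqref{eq:energy}. Allow arbitrary real generators and coefficients, and assume instead that every estimate satisfies $\sum_i\lambda_i^2\|g_i\|^2\le Bc$ for some $B\ge1$. The same proof with $M_j(g)=\|g\|^2$, for which $\sum_jw_{ij}=1$, gives
\begin{equation}\label{eq:signed}
\frac S{r^d}+\frac{Q\log^4(2cr)}c=\Omega\Bigl(\frac FB\Bigr).
\end{equation}
For counting, AHHS and type-2 queries, the target sets have $\Theta(c)$ points, so $B$ measures the amount of cancellation. The lower bounds for these three problems lose only a factor $B^{O(1)}$. A polynomial improvement thus requires polynomially large cancellation.

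For $d\ge5$, the negative answer to the question of \cite{ACBW23} survives even inclusion--exclusion with large sets. Suppose that each frequency estimate involves only points of its own color, and that $\sum_i(\lambda_ig_i(p))^2=\tO(1)$ at each of them. Then $B=\tO(r)$. Let $S=\tO(n)$, let $c$ be $r^{d-2}$ divided by a large enough power of $\log r$, and set $F=(cr)^{d-1}$ and $\eps=\eta/(4F\sqrt c)$. The first term of \eqref{eq:signed} is then negligible, so $Q=\tOm(Fr^{d-3})$. On the other hand, $n^{1-1/d}+1/\eps=O(Fr^{d/2-1})$, which is polynomially smaller.

\section{Open Problems}

The first problem concerns halfspaces. The upper bound of Theorem~\ref{thm:count} applies to them, but its lower bound uses slabs. A matching bound would have to overcome the obstacle behind the gap for exact halfspace range searching \cite{AMX12}: a large round generator can touch the boundaries of many queries. The complexity of halfspace summaries in $\R^4$ also remains open here, between the structures of \cite{ACBW23} and Theorem~\ref{thm:half}(a).

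Second, can heavy cancellation beat our trade-offs in the RAM? It gives polynomial savings for other data structure problems, such as querying the entries of a thin matrix product \cite{AV26}.

Finally, we have not optimized logarithmic factors, and our preprocessing is randomized. It would be good to attain Theorem~\ref{thm:sum} with strictly linear space and a fast deterministic construction.

\appendix
\section{Halfplane Queries with One Color}\label{sec:halfplane}

We prove Theorem~\ref{thm:half}(b). The plan is that of Lemma~\ref{lem:main}, with convexity in place of orthogonality.

\para{The instance.}
We may assume $S\ge n$. Let $A=\lceil C\sqrt S\log n\rceil$ for a large constant $C$, and let $c=\lfloor\sqrt{n/(2A)}\rfloor=\tilde\Theta(n^{1/4})$. The input is the grid $\{1,\dots,c\}\times\{1,\dots,2cA\}$, which has $m\le n$ points. Consider the $cA^2$ lines $y=ax+b$ with integers $1\le a\le A$ and $1\le b\le cA$. Each contains $c$ grid points. The queries are the closed halfplanes below these lines.

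Set $\eps=\sqrt c/(24n)=\tilde\Theta(n^{-7/8})$. The permitted error is at most $\sqrt c/12$. By Lemma~\ref{lem:l2}, at least $3/4$ of the lines are good and satisfy $\|\tilde\chi-\chi\|\le\sqrt c/2$. We assume $Q\le c/64$ and derive a contradiction.

For a line $\ell$, let $\ell^+$ be the set of grid points on or above it. For a nonzero generator $g$, define
\[
M_\ell(g)=\sum_{p\in\ell^+}g(p)^2+\frac{\|g\|^2}m,\qquad
W_\ell(g)=\sum_{p\ne q\in\ell}\frac{g(p)^2g(q)^2\,|x_p-x_q|}{M_\ell(g)^2}.
\]

\para{Each good line needs much help.}
For a good line, $\sum_{p\in\ell}\tilde\chi(p)\ge c/2$. Nonnegativity gives $\sum_i\lambda_i^2M_\ell(g_i)\le M_\ell(\tilde\chi)\le8c$. By Cauchy--Schwarz,
\[
\sum_{i\in I_\ell}\ \sum_{p,q\in\ell}\frac{g_i(p)g_i(q)}{M_\ell(g_i)}\ge\frac c{32}.
\]
The terms with $p=q$ add up to at most $Q\le c/64$. Applying Cauchy--Schwarz to the others yields
\[
\Bigl(\frac c{64}\Bigr)^2\le\Bigl(\sum_{i\in I_\ell}W_\ell(g_i)\Bigr)\cdot Q\sum_{p\ne q\in\ell}\frac1{|x_p-x_q|}.
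\]
The last sum is $O(c\log n)$. Hence $\sum_{i\in I_\ell}W_\ell(g_i)=\Omega(1/\log n)$.

\para{Each generator gives little help.}
We show that $\sum_\ell W_\ell(g)=O(c\log n)$, using the sampling method of Clarkson and Shor \cite{CS89}. Since $\|g\|^2/m\le M_\ell(g)\le2\|g\|^2$, the lines fall into $O(\log n)$ classes of the form $M\le M_\ell(g)<2M$. Fix a class and put $w(p)=g(p)^2/M$. Select each grid point $p$ independently with probability $1-e^{-w(p)}$.

Let $\ell$ be in the class and let $p\ne q$ lie on $\ell$. The probability that $p$ and $q$ are selected and no other point of $\ell^+$ is selected equals
\[
(e^{w(p)}-1)(e^{w(q)}-1)\exp\Bigl(-\sum_{p'\in\ell^+}w(p')\Bigr)\ge e^{-2}w(p)w(q).
\]
In this event $pq$ is an edge of the upper hull of the selected points. The horizontal lengths of all such edges add up to at most $c$. Taking expectations shows that $\sum_\ell W_\ell(g)\le2e^2c$ over the class, as required.

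\para{Conclusion.}
Summing over the good lines gives $cA^2/\log n=O(Sc\log n)$, that is, $A^2=O(S\log^2n)$. This is false when $C$ is large. Therefore $Q>c/64=\tOm(n^{1/4})$. \qed

\end{document}
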